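\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Nats}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Free}{\mathfrak{F}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\tp}{tp}

\title[Representing Aut(M)-Invariant Measures]
{A Direct Proof of the Representation Theorem for Aut(M)-Invariant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

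\begin{abstract}
Ackerman showed that if $\M$ is a free structure then every $\Aut(\M)$-invariant
measure has a representation of Aldous--Hoover--Kallenberg type, and he deduced a
criterion for representability over an arbitrary countable structure. We give a
short, self-contained proof of both results. We attach an infinite set of new
points to $\M$ at random and, with the attachment held fixed, sample the measure
one finite set at a time. The proof uses neither the Aldous--Hoover--Kallenberg
theorem, which it yields as a special case, nor the theorem on equivalence of
representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A random object with enough symmetry can often be manufactured from independent
noise by a simple rule. The first instance is de Finetti's theorem. If the law of
a sequence $(X_n)_{n\in\Nats}$ is unaffected by reordering its terms, then it is
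also the law of some sequence $(f(\zeta_\emptyset,\zeta_{\{n\}}))_{n\in\Nats}$,
where the $\zeta$'s are independent and uniform on $[0,1]$.

Aldous, Hoover and Kallenberg \cite{Ald81,Hoo79,Kal05} extended this to arrays
$(X_{\bar a})$ indexed by tuples of distinct natural numbers. Take one uniform
variable $\zeta_I$ for each finite $I\subseteq\Nats$, and let
$\widehat\zeta_{\bar a}$ list those with $I$ contained in $\bar a$. An array whose
law is invariant under all permutations of $\Nats$ is then distributed as
$(f_{|\bar a|}(\widehat\zeta_{\bar a}))_{\bar a}$ for suitable Borel functions $f_n$.

Now suppose the law is invariant only under the automorphisms of a structure $\M$
on $\Nats$. The function applied at $\bar a$ should then be allowed to depend on
the orbit $\tp(\bar a)$, and the law is called \emph{representable} if it is the
law of an array
\[
\bigl(f_{\tp(\bar a)}(\widehat\zeta_{\bar a})\bigr)_{\bar a}.
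\]
Ackerman \cite{Ack15} proved that all $\Aut(\M)$-invariant measures are
representable when $\M$ is \emph{free}, meaning that types which agree on their
overlaps can always be amalgamated. For general $\M$ he concluded that the
representable measures are those which extend to the free completion of $\M$.
These are our Theorems~\ref{thm:main} and~\ref{thm:completion}, with no
restriction on the languages or their arities.

Our proof runs as follows. An invariant measure determines a random array on
every countable structure whose finite pieces embed in $\M$. We enlarge a finite
piece $V$ of $\M$ by an infinite set $R$, the \emph{reservoir}, which realizes
every possible one-point extension. Any finite configuration can be pushed into
the reservoir. This gives enough conditional independence to sample the array on
the sets $J\cup R$, for $J\subseteq V$, in order of size, spending one uniform
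variable on each $J$.

The rule for sampling at $J$ depends on the structure on $J\cup R$, and this
cannot be made a function of the type of $J$ alone. In the Rado graph, for
instance, all vertices have the same type, but a reservoir must contain a point
adjacent to exactly one of any two given vertices. However, a representation may
also read the variables $\zeta_I$ for $I\subseteq J$. In the Rado graph we can
therefore store in $\zeta_{\{v\}}$ the coin flips that join $v$ to $R$. In general
we store in $\zeta_I$ the random choices that attach $I$ to $R$. Freeness is used
once, to see that these local choices can always be made.

\subsection{Connections To Other Work}

The proof in \cite{Ack15} builds an exchangeable random copy of $\M$ and merges
its law with the given measure. It applies the Aldous--Hoover--Kallenberg theorem
to the result, and so obtains a second representation of the random copy. The two
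representations are then aligned by means of the equivalence theorem of Hoover and
Kallenberg \cite[Thm.~7.28]{Kal05} and an inductive rearrangement by
measure-preserving maps. Crane and Towsner \cite[Thm.~3.2]{CT18a} independently
obtained the case of finite languages, where freeness appears as disjoint
$n$-amalgamation for all $n$. Their proof also relies on the representation
theorem for exchangeable arrays and on the uniqueness of such representations.
They later allowed certain definable equivalence relations \cite{CT18b}, a case we
do not treat. Braunfeld, Jahel and Marimon \cite{BJM24} use a combinatorial
argument to show that, under arity restrictions, invariance often forces full
exchangeability. This recovers some consequences of the theorem.

The present argument needs no exchangeable copy of $\M$, no merging of measures,
and no comparison of representations. From probability it uses Kolmogorov's
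extension theorem, martingale convergence and basic facts about standard Borel
spaces. Fra\"iss\'e's theorem is used only to construct the free completion.

Several ingredients are borrowed. Conditioning on an infinite set of auxiliary
indices and then coding by uniform variables is the method of Aldous \cite{Ald81},
developed in \cite[Ch.~7]{Kal05} and \cite[\S3]{Aus08}. When $\M$ is a pure set,
Section~\ref{sec:sampling} is essentially Austin's version of that method. The
comparison of norms in Lemma~\ref{lem:ci} is the standard one behind
\cite[Lem.~1.3]{Kal05}. Growing a random structure one arity at a time is how
\cite{Ack15} and \cite{CT18a} produce their exchangeable copies of $\M$, and random
orderings are used to handle asymmetric relations in \cite{CT18a}. The step that
appears to be new is to leave $\M$ fixed, randomize only its attachment to the
auxiliary indices, and pass that attachment to the representing functions as a
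parameter.

\subsection{Outline}

Section~\ref{sec:prelim} sets up canonical structures and invariant measures and
records a coding lemma. Section~\ref{sec:free} defines free structures and builds
the reservoir. Section~\ref{sec:sampling} shows how to sample over a reservoir.
Section~\ref{sec:rep} combines the two constructions to prove the theorems.

\subsection{Notation}

We write $[n]=\{0,\dots,n-1\}$, and $\Pow(X)$ for the power set of $X$. A
\textbf{tuple} is a finite, possibly empty, sequence of distinct elements. In
expressions such as $J\subseteq\bar a$ a tuple stands for its set of entries.
Languages are countable and relational, measures are probability measures, and
$X\sim\mu$ means that $X$ has law $\mu$.

Fix non-empty standard Borel spaces $S_0,S_1,\dots$. An \textbf{array} on a
countable set $U$ is a point of $\Arr(U)=\prod_{\bar a}S_{|\bar a|}$, the product
being over all tuples from $U$. For an injection $e\colon A\to U$ and
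$X\in\Arr(U)$, let $X\circ e=(X_{e(\bar a)})_{\bar a}\in\Arr(A)$. We write $X|_A$
when $e$ is an inclusion.

Similarly, if $z$ is indexed by the finite subsets of $U$, we set
$(z\circ e)_I=z_{e(I)}$. For $\bar a=(a_0,\dots,a_{n-1})$ we let
$\widehat z_{\bar a}=z\circ e$, where $e\colon[n]\to U$ is $i\mapsto a_i$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Canonical Structures}

Let $\M$ be a structure on $\Nats$. The \textbf{type} $\tp(\bar a)$ of a tuple is
its orbit under $\Aut(\M)$, and $T_n$ is the countable set of types of $n$-tuples.
The \textbf{canonical structure} of $\M$ has one relation for each type, holding
of exactly the tuples of that type. It has the same automorphisms as $\M$, and it
is ultrahomogeneous: isomorphisms between finite substructures extend to
automorphisms. All notions below depend only on $\Aut(\M)$, so we assume from now
on that $\M$ is canonical.

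\begin{definition}
For a countable set $U$, let $\K(U)$ be the set of structures on $U$, in the
language of $\M$, whose finite substructures all embed in $\M$.
\end{definition}

Each tuple $\bar a$ of a structure $D\in\K(U)$ has a type $\tp_D(\bar a)$. If
$\bar b$ enumerates a finite set $B$, then $D\mapsto\tp_D(\bar b)$ is a bijection
from $\K(B)$ to $T_{|B|}$. A member of $\K(U)$ amounts to a choice of a member of
$\K(B)$ for each finite $B\subseteq U$, coherent under restriction. So $\K(U)$ is
a closed subset of a countable product of countable discrete sets, and hence a
standard Borel space.

\subsection{Invariant Measures}

A measure $\mu$ on $\Arr(\Nats)$ is \textbf{$\Aut(\M)$-invariant} if $X\sim\mu$
implies $X\circ\sigma\sim\mu$ for all $\sigma\in\Aut(\M)$.

Random expansions of $\M$ by a language $L$ are a special case. Consider the
atomic formulas $P(\bar y)$, with $P\in L$, whose variables in order of first
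occurrence are $x_0,\dots,x_{n-1}$, and let $S_n$ be the space of all sets of such
formulas. An array is then the same thing as an $L$-structure. Keeping only the
formulas $P(x_0,\dots,x_{n-1})$ gives the non-redundant structures and ordered
types used in \cite{Ack15}.

An invariant measure can be transported to any structure in $\K(U)$; compare
\cite[\S2.1]{CT18b}.

\begin{lemma}\label{lem:transport}
Let $\mu$ be $\Aut(\M)$-invariant. There are measures $\mu_D$ on $\Arr(U)$, for
$U$ countable and $D\in\K(U)$, such that
\begin{itemize}
\item[(a)] $\mu_\M=\mu$;
\item[(b)] if $e\colon C\to D$ is an embedding and $X\sim\mu_D$, then
$X\circ e\sim\mu_C$;
\item[(c)] for each $U$, the map $D\mapsto\mu_D$ is Borel on $\K(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For finite $D$, embed $D$ in $\M$ and pull $\mu$ back. Two embeddings differ by an
automorphism of $\M$, so the result does not depend on the choice, and (b) holds
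for finite structures. For infinite $D$, Kolmogorov's theorem gives a unique
$\mu_D$ with marginals $\mu_{D|_A}$ for $A$ finite. Both (a) and (b) can be checked
on these marginals. So can (c), since the marginal on $A$ depends only on $D|_A$.
\end{proof}

\subsection{Coding by Uniform Variables}

The next fact is standard (compare \cite[Lem.~3.22 and Thm.~6.10]{Kal02}). We
include a proof because we need it with a parameter.

\begin{lemma}\label{lem:coding}
Let $W,S,S'$ be non-empty standard Borel spaces and let $(\nu_t)_{t\in W}$ be a
Borel family of measures on $S\times S'$. There is a Borel map
$g\colon W\times S\times[0,1]\to S'$ with the following property. For every $t$,
if $(\alpha,\beta)\sim\nu_t$, then the conditional law of $\beta$ given $\alpha$
is the image of Lebesgue measure under $g(t,\alpha,\cdot)$.
\end{lemma}

\begin{proof}
We may take $S'$ to be a Borel subset of $[0,1]$. Choose successively finer finite
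partitions of $S$ that generate its Borel sets, and let $P_k(s)$ be the cell of
$s$ in the $k$th. For rational $q$ put
\[
F(t,s,q)=\limsup_{k\to\infty}\ \nu_t\bigl(\beta\le q \bigm| \alpha\in P_k(s)\bigr),
\]
with value $0$ when conditioning on a null set. This function is Borel. For each
$t$, martingale convergence shows that $F(t,\alpha,\cdot)$ almost surely agrees on
$\mathbb Q$ with the conditional distribution function of $\beta$ given $\alpha$.
So we can take the quantile $g(t,s,y)=\inf\{q\in\mathbb Q: F(t,s,q)\ge y\}$,
replacing any value outside $S'$ by a fixed point of $S'$.
\end{proof}

\section{Free Structures}\label{sec:free}

\subsection{Freeness and Free Completions}

The notions in this subsection come from \cite[\S3]{Ack15}.

\begin{definition}
A \textbf{compatible collection} on a finite set $A$ is a family
$(C_B)_{B\in\Delta}$ such that
\begin{itemize}
\item $\Delta\subseteq\Pow(A)$ is non-empty, closed under subsets, and covers $A$;
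\item $C_B\in\K(B)$, and $C_B|_{B'}=C_{B'}$ whenever $B'\subseteq B\in\Delta$.
\end{itemize}
The structure $\M$ is \textbf{free} if for each compatible collection there is a
$C\in\K(A)$ with $C|_B=C_B$ for all $B\in\Delta$.
\end{definition}

A pure set and the Rado graph are free. The generic triangle-free graph is not,
since the three edges of a triangle are compatible.

For canonical structures $\M$ and $\N$ we write $\M\subseteq_{can}\N$ if the
language of $\N$ contains that of $\M$ and each finite substructure of $\M$, with
the extra relations empty, embeds in $\N$. In that case Lemma~\ref{lem:transport},
applied to $\N$, turns an $\Aut(\N)$-invariant measure $\nu$ into an
$\Aut(\M)$-invariant measure $\nu_\M$, the \textbf{restriction} of $\nu$ to $\M$.

We recall the \textbf{free completion} $\Free(\M)$, which is needed only for
Theorem~\ref{thm:completion}. Take an $n$-ary symbol for each compatible
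collection on $[n]$. A compatible collection on $A$ becomes a structure on $A$ if
each tuple $\bar a$ is given the symbol of the collection pulled back along
$i\mapsto a_i$. These finite structures form a hereditary class with countably
many isomorphism types.

Suppose we are given such structures on some subsets covering $A$, and that they
agree on overlaps. The union of the underlying collections is a compatible
collection on $A$ which restricts to each of them. In particular the class has
joint embedding and amalgamation, so by Fra\"iss\'e's theorem
\cite[Thm.~7.1.2]{Hod93} it is the age of a countable ultrahomogeneous structure
$\Free(\M)$. This structure is canonical, because the symbol of a tuple determines
the substructure on it. The same observation about unions shows that it is free.
Identifying the collections having $\Delta=\Pow([n])$ with the types of $\M$ gives
$\M\subseteq_{can}\Free(\M)$.

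\subsection{Reservoirs}

Fix an ordered set $R=\{r_0<r_1<\cdots\}$ disjoint from $\Nats$. From here on $V$
denotes a finite subset of $\Nats$.

\begin{definition}
We call $R$ a \textbf{reservoir} for $D\in\K(V\cup R)$ if, for every
$J\subseteq V$ and every finite $A\subseteq V\cup R$, some embedding of $D|_A$
into $D|_{J\cup R}$ fixes $A\cap(J\cup R)$ pointwise.
\end{definition}

For each $n$, fix an enumeration of $T_n$ and a measure $\rho_n$ on $T_n$ that
gives every type positive mass.

\begin{construction}\label{con:structure}
Let $\M$ be free. The input consists of a structure $C\in\K(V)$, a linear order on
$V$, and a \textbf{proposal} $\pi_B\in T_{|B|}$ for each finite $B\subseteq V\cup R$
that meets $R$. Order $V\cup R$ by putting $V$ before $R$, and let $\bar B$ be the
increasing enumeration of $B$.

We define $D|_B$ by induction on $|B|$. If $B\subseteq V$, let $D|_B=C|_B$.
Otherwise call a type \textbf{admissible} if giving it to $\bar B$ produces a
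structure that extends $D|_{B'}$ for every $B'\subsetneq B$. Some type is
admissible: this is trivial for $|B|=1$ and follows from freeness for $|B|\ge2$.
Give $\bar B$ the type $\pi_B$ if it is admissible, and the first admissible type
if not. The output is a structure $D\in\K(V\cup R)$ extending $C$.
\end{construction}

\begin{lemma}\label{lem:reservoir}
Fix $C$ and the order on $V$. If the proposals are independent, with
$\pi_B\sim\rho_{|B|}$, then almost surely $R$ is a reservoir for $D$.
\end{lemma}

\begin{proof}
Fix a finite $A\subseteq V\cup R$, a new point $*$, and $E\in\K(A\cup\{*\})$. For
$r\in R$ above all of $A$, let $E_r$ be $E$ with $*$ renamed $r$. Let $\Omega_r$ be
the event that
\[
\pi_B=\tp_{E_r}(\bar B)\qquad\text{whenever } r\in B\subseteq A\cup\{r\}.
\]
These events are independent and have the same positive probability, so almost
surely one of them occurs. If $\Omega_r$ occurs and $E|_A=D|_A$, then by induction
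on $|B|$ each of these proposals is admissible, and so $D|_{A\cup\{r\}}=E_r$.

There are countably many pairs $(A,E)$. Hence, almost surely, for every finite $A$
each extension of $D|_A$ in $\K(A\cup\{*\})$ is realized by a point of
$R\setminus A$. Given $J$ and $A$, we can now start from the identity on
$A\cap(J\cup R)$ and extend it to an embedding of $D|_A$ by sending the remaining
points into $R$ one at a time.
\end{proof}

\section{Sampling Over a Reservoir}\label{sec:sampling}

Fix an $\Aut(\M)$-invariant measure $\mu$. We cut an array $X$ on $V\cup R$ into
finitely many \textbf{blocks}, one for each $J\subseteq V$:
\[
X^J=(X_{\bar a}:\bar a\cap V=J).
\]
We also write $X^{<J}=(X^I)_{I\subsetneq J}$. Together $X^{<J}$ and $X^J$ make up
$X|_{J\cup R}$. Throughout this section the structure $D$ is fixed, not random.

\subsection{Conditional Independence}

\begin{lemma}\label{lem:ci}
Suppose $R$ is a reservoir for $D\in\K(V\cup R)$, and let $X\sim\mu_D$. For each
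$J\subseteq V$, the block $X^J$ is conditionally independent of
$(X^I)_{I\not\supseteq J}$ given $X^{<J}$.
\end{lemma}

\begin{proof}
For $A\subseteq V\cup R$ let
\[
\F_A=\sigma(X_{\bar a}:\bar a\subseteq A,\ J\not\subseteq\bar a).
\]
Then $\F_{V\cup R}$ is generated by $(X^I)_{I\not\supseteq J}$, and $\F_{J\cup R}$
by $X^{<J}$. Let $\varphi$ be a bounded Borel function of $X|_{A_0}$, where $A_0$
is finite and $J\subseteq A_0\subseteq J\cup R$. Such variables are dense in
$L^2(\sigma(X|_{J\cup R}))$, so it is enough to prove that
$\EE[\varphi\mid\F_{V\cup R}]=\EE[\varphi\mid\F_{J\cup R}]$.

Given a finite $A\supseteq A_0$, choose an embedding $e$ of $D|_A$ into
$D|_{J\cup R}$ that fixes $A_0$ pointwise. By Lemma~\ref{lem:transport}(b),
$X\circ e\eqd X|_A$. Replacing $X|_A$ by $X\circ e$ leaves $\varphi$ unchanged. It
also replaces $\F_A$ by $\F_{e(A)}$, because $J\subseteq\bar a$ if and only if
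$J\subseteq e(\bar a)$. Therefore
\[
\bigl\|\EE[\varphi\mid\F_A]\bigr\|_2
=\bigl\|\EE[\varphi\mid\F_{e(A)}]\bigr\|_2
\le\bigl\|\EE[\varphi\mid\F_{J\cup R}]\bigr\|_2 .
\]
Letting $A$ increase to $V\cup R$, martingale convergence gives
\[
\bigl\|\EE[\varphi\mid\F_{V\cup R}]\bigr\|_2
\le\bigl\|\EE[\varphi\mid\F_{J\cup R}]\bigr\|_2 .
\]
Since $\F_{J\cup R}\subseteq\F_{V\cup R}$, the second conditional expectation is an
orthogonal projection of the first. The inequality forces them to be equal.
\end{proof}

\subsection{Sampling Block by Block}

For each $n$, apply Lemma~\ref{lem:coding} with $W=\K([n]\cup R)$, taking $\nu_t$
to be the law of $(X^{<[n]},X^{[n]})$ when $X\sim\mu_t$. This family is Borel by
Lemma~\ref{lem:transport}(c). Call the resulting map $g_n$.

\begin{construction}\label{con:array}
The input consists of a structure $D\in\K(V\cup R)$, a linear order on $V$, and a
number $\eta_J\in[0,1]$ for each $J\subseteq V$. The output is the array $Y$ on
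$V\cup R$ defined, by induction on $|J|$, by
\[
Y^J=g_{|J|}\bigl(D|_{J\cup R},\,Y^{<J},\,\eta_J\bigr).
\]
Here $J\cup R$ is identified with $[\,|J|\,]\cup R$ by the bijection that is
increasing on $J$ and is the identity on $R$.
\end{construction}

\begin{lemma}\label{lem:sampling}
Fix $D$ and the order on $V$. If $R$ is a reservoir for $D$ and the $\eta_J$ are
independent and uniform, then $Y\sim\mu_D$.
\end{lemma}

\begin{proof}
Let $X\sim\mu_D$, and list the subsets of $V$ in order of non-decreasing size. Fix
$J$, let $X^-$ and $Y^-$ consist of the blocks indexed by the sets before $J$, and
assume inductively that $X^-\eqd Y^-$.

All proper subsets of $J$ come before $J$, and no superset does. By
Lemma~\ref{lem:ci}, the conditional law of $X^J$ given $X^-$ is therefore its
conditional law given $X^{<J}$. As $X|_{J\cup R}\sim\mu_{D|_{J\cup R}}$, this law
is the image of Lebesgue measure under $g_{|J|}(D|_{J\cup R},X^{<J},\cdot)$. Since
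$\eta_J$ is independent of $Y^-$, the same kernel gives the conditional law of
$Y^J$ given $Y^-$. Hence $(X^-,X^J)\eqd(Y^-,Y^J)$.
\end{proof}

\section{Representations}\label{sec:rep}

\subsection{$\Aut(\M)$-Recipes}

Let $\zeta=(\zeta_I)$ be a family of independent uniform variables indexed by the
finite subsets of $\Nats$.

\begin{definition}
An \textbf{$\Aut(\M)$-recipe} is a family of Borel maps
$f_p\colon[0,1]^{\Pow([n])}\to S_n$, for $n\in\Nats$ and $p\in T_n$. Its
\textbf{distribution} is the law of the array
$(f_{\tp(\bar a)}(\widehat\zeta_{\bar a}))_{\bar a}$ on $\Nats$. A measure is
\textbf{representable} if it is the distribution of a recipe.
\end{definition}

The distribution of a recipe is $\Aut(\M)$-invariant, since an automorphism
$\sigma$ preserves types and $\zeta\circ\sigma\eqd\zeta$.

\subsection{Representability and Free Structures}

\begin{theorem}[Ackerman]\label{thm:main}
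Every $\Aut(\M)$-invariant measure $\mu$ over a free structure $\M$ is
representable.
\end{theorem}

\begin{proof}
A uniform variable can be split into countably many independent ones. So there is
a Borel rule, depending only on $|I|$, that extracts from a number $z_I\in[0,1]$
\begin{itemize}
\item two numbers $\theta_I,\eta_I\in[0,1]$, and
\item a type $\pi_{I\cup Q}\in T_{|I|+|Q|}$ for each finite non-empty $Q\subseteq R$,
\end{itemize}
in such a way that, for uniform $z_I$, these are all independent, $\theta_I$ and
$\eta_I$ are uniform, and $\pi_{I\cup Q}\sim\rho_{|I|+|Q|}$.

Let $C\in\K(V)$ and $z=(z_I)_{I\subseteq V}$. Call $z$ \emph{generic} if the
numbers $\theta_{\{v\}}$, for $v\in V$, are distinct. In that case order $V$ by
these numbers, apply Construction~\ref{con:structure} to get $D$, apply
Construction~\ref{con:array} to get $Y$, and set
\[
\Phi(C,z)=Y|_V .
\]
On the null set of non-generic $z$, let $\Phi(C,z)$ be any fixed array. Each
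$D|_B$ depends only on the order and finitely many proposals, and each $g_n$ is
Borel, so $\Phi(C,\cdot)$ is Borel. It has two further properties.

\smallskip
(i) \emph{If the $z_I$ are independent and uniform, then $\Phi(C,z)\sim\mu_C$.}

Condition on the order and the proposals. This fixes $D$, and by
Lemma~\ref{lem:reservoir} almost surely $R$ is a reservoir for $D$. The $\eta_J$
remain independent and uniform, so Lemma~\ref{lem:sampling} shows that $Y$ has
conditional law $\mu_D$. As $D$ extends $C$, the conditional law of $Y|_V$ is
$\mu_C$. This does not depend on the conditioning.

\smallskip
(ii) \emph{If $e\colon C'\to C$ is an embedding and $z$ is generic, then
$\Phi(C,z)\circ e=\Phi(C',z\circ e)$.}

Let $D'$ and $Y'$ be built from $(C',z\circ e)$, and extend $e$ by the identity on
$R$. Then $e$ preserves the order and matches up the proposals and the $\eta$'s of
the two runs. The step at $B$ in Construction~\ref{con:structure} uses only $C|_B$
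or $\pi_B$, the order on $B$, and the results at subsets of $B$. By induction, $e$
embeds $D'$ in $D$. The step at $J$ in Construction~\ref{con:array} uses only
$D|_{J\cup R}$, $\eta_J$, the order on $J$, and the results at subsets of $J$. By
induction, $Y\circ e=Y'$.

\smallskip
For $p\in T_n$, let $C_p\in\K([n])$ be the structure in which $(0,\dots,n-1)$ has
type $p$, and define
\[
f_p(z)=\Phi(C_p,z)_{(0,\dots,n-1)} .
\]
Let $V\subseteq\Nats$ be finite. For each tuple $\bar a$ from $V$, the map
$i\mapsto a_i$ embeds $C_{\tp(\bar a)}$ in $\M|_V$. So by (ii), almost surely
\[
\bigl(f_{\tp(\bar a)}(\widehat\zeta_{\bar a})\bigr)_{\bar a\subseteq V}
=\Phi\bigl(\M|_V,(\zeta_I)_{I\subseteq V}\bigr).
\]
By (i) this array has law $\mu_{\M|_V}$, which is the marginal of $\mu$ on $V$.
Since $V$ was arbitrary, the recipe $(f_p)$ has distribution $\mu$.
\end{proof}

Taking $\M$ to be a pure set gives the Aldous--Hoover--Kallenberg theorem. The
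criterion for an arbitrary structure is now immediate. It is stated in
\cite{Ack15} for $\N=\Free(\M)$, but any free extension will do.

\begin{theorem}[Ackerman]\label{thm:completion}
Let $\M\subseteq_{can}\N$ with $\N$ free, for instance $\N=\Free(\M)$. An
$\Aut(\M)$-invariant measure $\mu$ is representable if and only if it is the
restriction to $\M$ of an $\Aut(\N)$-invariant measure.
\end{theorem}

\begin{proof}
Suppose $\nu$ is the distribution of an $\Aut(\N)$-recipe $(f_p)$. For finite $V$,
an embedding $e$ of $\M|_V$ into $\N$ preserves types, and $\zeta\circ e$ is again
a family of independent uniform variables. Comparing marginals on $V$, we see that
$\nu_\M$ is the distribution of the $\Aut(\M)$-recipe consisting of those $f_p$
with $p$ a type of $\M$.

If $\mu=\nu_\M$ for an $\Aut(\N)$-invariant $\nu$, then $\nu$ has a recipe by
Theorem~\ref{thm:main}, and hence so does $\mu$. Conversely, extend a recipe for
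$\mu$ to an $\Aut(\N)$-recipe by assigning constant functions to the remaining
types. Its distribution is $\Aut(\N)$-invariant and restricts to $\mu$.
\end{proof}

\end{document}
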